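\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\pa}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\ls}{\lesssim}
\newcommand{\ul}{{\rm ul}}
\newcommand{\nz}{\nabla_{\!\zeta}}
\newcommand{\dz}{\operatorname{div}_{\zeta}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\sF}{\mathsf F}
\newcommand{\intr}{\int_{\R^3}}

\title[Compressible ideal MHD]{Global expanding solutions of the compressible ideal MHD equations with vacuum and arbitrary plasma beta}
\author{Claude}
\date{Autonomous unpublished manuscript}

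\begin{document}
\allowdisplaybreaks

\begin{abstract}
We construct unique global-in-time classical solutions of the three-dimensional compressible ideal magnetohydrodynamic equations, without viscosity, resistivity, damping, or symmetry. The initial velocity obeys a dispersive spectral condition, and the sound and Alfv\'en speeds are small compared with the expansion. We allow every adiabatic exponent $\gamma>1$, variable entropy, vacuum, and magnetic null points. No lower bound on the plasma beta is needed. In particular, the pressure may vanish identically, although the system is then not strongly hyperbolic. We also determine the large-time behavior. For $\gamma>4/3$, every nonzero magnetic field of finite energy causes a logarithmic drift of the particle paths. Finally, we justify the zero-beta limit uniformly in time.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
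This paper concerns the global-in-time Cauchy problem for the equations of compressible ideal magnetohydrodynamics (MHD):
\begin{equation}\label{MHD}
\begin{aligned}
&\pa_t\rho+\nabla\cdot(\rho u)=0,\qquad (t,x)\in\R_+\times\R^3,\\
&\rho(\pa_tu+u\cdot\nabla u)+\nabla p=(\nabla\times B)\times B,\\
&\pa_tp+u\cdot\nabla p+\gamma p\,\nabla\cdot u=0,\\
&\pa_tB=\nabla\times(u\times B),\qquad \nabla\cdot B=0,
\end{aligned}
\end{equation}
with initial data
\[
(\rho,u,p,B)|_{t=0}=(\rho_0,u_0,p_0,B_0).
\]
The unknowns are the density $\rho\ge0$, the velocity $u$, the pressure $p\ge0$, and the magnetic field $B$. The adiabatic exponent is $\gamma>1$. The system contains the isentropic model $p=\rho^\gamma$. It also contains the cold plasma model $p\equiv0$, which is used in simulations of the solar corona \cite{TK05}. The ratio $2p/|B|^2$ is called the plasma beta.

When $\rho$ and $p$ are bounded away from zero, \eqref{MHD} is symmetric hyperbolic and hence locally well posed \cite{Ka75}. As in gas dynamics \cite{Si85}, smooth solutions can break down in finite time \cite{Ra94}. Global solutions are known in the presence of viscosity and resistivity; see, for instance, \cite{HW10,LXZ13}. For the \emph{incompressible} ideal system, they exist near a strong uniform field \cite{BSS88,CL18,HXY18}. Those proofs rely on the separation of counter-propagating Alfv\'en waves, which does not prevent the steepening of magnetoacoustic waves. Special expanding solutions of the compressible ideal equations appear in the astrophysical literature, notably Low's self-similar flows with $\gamma=4/3$ \cite{Lo82}. To our knowledge, no global existence theorem for classical solutions of \eqref{MHD} with a general nonzero magnetic field has been available.

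For $B=0$, Serre and Grassin \cite{Se97,GS97,Gr98} obtained global solutions by perturbing an expanding solution of Burgers' equation. Their method was extended to fluids with nonlocal forces in \cite{BDDN21,DD22}. Choi, Jung, and Lee \cite{CJL25} treated Riesz forces that are singular enough to lose derivatives. They combined the dispersion of the Burgers flow with unknowns and corrected energies in which the top-order terms cancel, even at vacuum. Expanding gases with a physical vacuum boundary were constructed in \cite{Si17,HJ18,SS19,PHJ21}.

We carry the strategy of \cite{CJL25} over to the Lorentz force. There are two obstacles.
\begin{itemize}
\item[(i)] (Vacuum) The sound speed symmetrizes the Euler equations up to vacuum \cite{MUK86}. The corresponding magnetic unknown is the Alfv\'en velocity $B/\sqrt\rho$, but it leaves the singular factor $\nabla\log\rho$ in the principal part of the momentum equation.
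\item[(ii)] (Low beta) In an expanding flow, $p\sim t^{-3\gamma}$ and $|B|^2\sim t^{-4}$. Thus the plasma beta tends to zero whenever $\gamma>4/3$, which includes the monatomic value $5/3$. At $p=0$ the symbol of \eqref{MHD} has a Jordan block, because compression along the field lines meets no restoring force. The density is then one derivative less regular than the velocity, yet it enters the acceleration $\rho^{-1}(\nabla\times B)\times B$.
\end{itemize}

\subsection{Main results}
We work in the uniformly local Sobolev spaces $H^k_\ul=H^k_\ul(\R^3)$ of \cite{Ka75}, with norms
\[
\|a\|_k:=\sup_{y_0\in\R^3}\|a\|_{H^k(\{|y-y_0|<1\})},\qquad k=0,1,2,\dots
\]
These spaces contain $H^k(\R^3)$ and all smooth periodic functions. We write $(Da)_{ik}=\pa_ka_i$. Fix an integer $s\ge5$. Our standing assumption $(\mathcal A)$ has two parts.
\begin{enumerate}
\item[($\mathcal A$1)] There is a vector field $v_0$ such that $Dv_0\in H^s_\ul$, $u_0-v_0\in H^s_\ul$, and
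\begin{equation}\label{spec}
\inf_{y\in\R^3}\operatorname{dist}\big(\operatorname{Sp}Dv_0(y),(-\infty,0]\big)>0,
\end{equation}
where $\operatorname{Sp}$ denotes the spectrum.
\item[($\mathcal A$2)] The functions $\rho_0\ge0$, $p_0$, and $B_0$ are of class $C^1$, and $\nabla\cdot B_0=0$. There are $c_0,b_0,K_0,H_0\in H^s_\ul$ such that
\[
p_0=\rho_0c_0^2,\quad B_0=\sqrt{\rho_0}\,b_0\quad\text{on }\R^3,\qquad c_0=0,\quad b_0=0\quad\text{on }\{\rho_0=0\},
\]
and
\[
K_0=c_0\nabla\log\rho_0,\quad H_0=b_0\otimes\nabla\log\rho_0\quad\text{on }\{\rho_0>0\}.
\]
\end{enumerate}
No relation between $c_0$ and $b_0$ is imposed. The size of the data is measured by
\[
\e:=\|(u_0-v_0,\,c_0,\,b_0,\,K_0,\,H_0)\|_s.
\]
Under \eqref{spec}, the formula $v(t,y+tv_0(y))=v_0(y)$ defines a global solution of Burgers' equation $\pa_tv+v\cdot\nabla v=0$; see Lemma \ref{lem_bur}.

System \eqref{MHD} does not determine $u$ in vacuum, so we adopt the convention of \cite{MUK86}. Let $\eta$ be the flow of $u$, that is, $\pa_t\eta=u(t,\eta)$ and $\eta(0,y)=y$. We call a $C^1$ solution of \eqref{MHD} \emph{regular} if
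\begin{itemize}
\item $\pa_tu+u\cdot\nabla u=0$ on $\{\rho=0\}$;
\item each $\eta(t,\cdot)$ is a diffeomorphism of $\R^3$, and $\|\pa_t\eta-u_0\|_s+\|(D\eta)^{-1}\|_{L^\infty}$ is locally bounded in $t$.
\end{itemize}

\subsubsection{Global existence}
\begin{theorem}\label{thm1}
Let $\gamma>1$ and $s\ge5$, and assume $(\mathcal A)$. There is $\e_0=\e_0(s,\gamma,v_0)>0$ such that, if $\e\le\e_0$, then \eqref{MHD} has a unique global-in-time regular solution. It satisfies $\|\pa_t\eta(t)-v_0\|_s\le C\e$ and
\begin{equation}\label{dec1}
\rho(t,\eta)\simeq\frac{\rho_0}{(1+t)^3},\qquad p(t,\eta)\simeq\frac{p_0}{(1+t)^{3\gamma}},\qquad |B(t,\eta)|\simeq\frac{|B_0|}{(1+t)^2}
\end{equation}
pointwise on $\R_+\times\R^3$. Moreover,
\begin{equation}\label{dec2}
\|(u-v)(t)\|_{L^\infty}\le C\e\,d_\gamma(t),\qquad \Big\|\nabla u(t)-\frac{I}{1+t}\Big\|_{L^\infty}\le\frac{C\,d_\gamma(t)}{1+t},
\end{equation}
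where
\[
d_\gamma(t):=\begin{cases}(1+t)^{-3(\gamma-1)}&\text{if }1<\gamma<4/3,\\ (1+t)^{-1}\log(2+t)&\text{if }\gamma\ge4/3.\end{cases}
\]
The constant $C$ and the constants in the two-sided bounds \eqref{dec1} depend only on $s$, $\gamma$, and $v_0$.
\end{theorem}

The proof uses rescaled Lagrangian coordinates, as in \cite{HJ18,SS19,PHJ21}. In these coordinates the expansion acts as a damping, and all wave speeds are integrable in time. We deal with obstacle (i) by including the weight $\sqrt{\rho_0}$ in Alinhac's good unknowns \cite{Al89}; see \cite{GW19} for the use of good unknowns in Lagrangian MHD.

The main new point concerns obstacle (ii). The term that loses a derivative is proportional to the Lorentz force, and is therefore orthogonal to $B$. This lets us cancel it by adding to the magnetic good unknown a multiple of the displacement along the field. The correction resembles the completion of squares in the energy principle for static equilibria \cite{BFKK58}. It is discontinuous at magnetic nulls, but it is differentiated only along particle paths and field lines.

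\begin{remark}\label{rem1}
Let us comment on the scope of Theorem \ref{thm1}.
\begin{enumerate}
\item[(i)] (Isolated plasma clouds) Take $0\le\varphi\in C_c^\infty(\R^3)$, $m\ge1$, a smooth function $a$, and a smooth vector field $\mathbf a$. Then
\[
\rho_0=\varphi^m,\qquad p_0=\varphi^{m+2}a^2,\qquad B_0=\nabla\times(\varphi^{m/2+2}\mathbf a)
\]
satisfy ($\mathcal A$2). Indeed, with $h=\varphi\nabla\times\mathbf a+(\frac m2+2)\nabla\varphi\times\mathbf a$, we have $c_0=\varphi a$, $b_0=\varphi h$, $K_0=ma\nabla\varphi$, and $H_0=mh\otimes\nabla\varphi$. These data have finite mass and energy. The field lines may be arbitrarily knotted inside $\{\varphi>0\}$. Uniform magnetized states and their small smooth periodic perturbations also satisfy ($\mathcal A$2).

\item[(ii)] (Large fields) If $(\rho,u,p,B)$ solves \eqref{MHD}, so does $(\rho,\Lambda u,\Lambda^2p,\Lambda B)(\Lambda t,x)$. Hence \emph{any} $(\rho_0,p_0,B_0)$ satisfying ($\mathcal A$2) gives a global solution when $u_0=\Lambda v_0+w_0$, $w_0\in H^s_\ul$, and $\Lambda$ is large enough.

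\item[(iii)] (Local well-posedness) The proof uses \eqref{spec} only through the bound \eqref{Fbar} below, on the time interval under consideration. Suppose only that $Du_0\in H^s_\ul$ and that ($\mathcal A$2) holds. Rescale the data by $\Lambda^{-1}$ and take $v_0=u_0/\Lambda$. Then $\e=O(\Lambda^{-1})$, and \eqref{Fbar} holds for $0\le\tau\le1$ uniformly for large $\Lambda$. Thus such data have a unique local regular solution, with no size restriction, even at vacuum and zero beta.

\item[(iv)] (Limitations) Assumption ($\mathcal A$2) requires $B_0=0$ in vacuum. It also excludes the physical vacuum boundary, at which $c_0^2$ vanishes only linearly.
\end{enumerate}
\end{remark}

\subsubsection{Asymptotic behavior}
The magnetic acceleration of an expanding plasma decays like $t^{-2}$. Like the Coulomb force, it is therefore of long range.

\begin{theorem}[large-time behavior]\label{thm2}
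For the solution of Theorem \ref{thm1}, there is a diffeomorphism $\zeta_\infty$ of $\R^3$ with $\|\zeta_\infty-v_0\|_s\le C\e$ such that the following hold.
\begin{enumerate}
\item[(i)] As $t\to\infty$, locally uniformly in $x$,
\[
\big((1+t)^3\rho,\ (1+t)^{3\gamma}p,\ (1+t)^2B\big)\big(t,(1+t)x\big)\to(\rho_\infty,p_\infty,B_\infty)(x),
\]
where, with $J_\infty=\det D\zeta_\infty$,
\[
(\rho_\infty,p_\infty,B_\infty)\circ\zeta_\infty=\big(J_\infty^{-1}\rho_0,\ J_\infty^{-\gamma}p_0,\ J_\infty^{-1}D\zeta_\infty B_0\big).
\]
\item[(ii)] Let $\gamma>4/3$ and $\sigma=\min\{\frac12,3\gamma-4\}$. Set $\sF_\infty:=\big(\rho_\infty^{-1}(\nabla\times B_\infty)\times B_\infty\big)\circ\zeta_\infty$ on $\{\rho_0>0\}$, and $\sF_\infty:=0$ elsewhere. Then there is a continuous map $x_\infty$ such that, uniformly in $y$,
\[
\eta(t,y)=t\,\zeta_\infty(y)-\log(1+t)\,\sF_\infty(y)+x_\infty(y)+O\big((1+t)^{-\sigma}\big).
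\]
\item[(iii)] If $\gamma>4/3$ and $0\not\equiv B_0\in L^2(\R^3)$, then
\[
\lim_{t\to\infty}\frac{t}{\log t}\,\|(u-v)(t)\|_{L^\infty}=\|\sF_\infty\|_{L^\infty}>0.
\]
\end{enumerate}
\end{theorem}

Thus, for $\gamma>4/3$, the logarithm in the estimate for $u-v$ cannot be removed for any nonzero field of finite energy. Our last result justifies the cold plasma approximation for all times.

\begin{theorem}[zero-beta limit]\label{thm3}
Under the assumptions of Theorem \ref{thm1}, let $\eta^\beta$ be the flow of the solution with data $(\rho_0,u_0,\beta p_0,B_0)$, where $0\le\beta\le1$. Then
\[
\sup_{t\ge0}\Big(\|\pa_t\eta^\beta(t)-\pa_t\eta^0(t)\|_0+\frac{\|\eta^\beta(t)-\eta^0(t)\|_0}{1+t}\Big)\le C\beta.
\]
\end{theorem}

\subsection{Organization of the paper}
Section \ref{sec2} collects calculus inequalities and a bound on the Burgers flow. In Section \ref{sec3} we reformulate \eqref{MHD}, derive the a priori estimates, and prove Theorem \ref{thm1}. Theorems \ref{thm2} and \ref{thm3} are proved in Section \ref{sec4}. Appendix \ref{appA} solves a regularized system locally in time.

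\section{Preliminaries}\label{sec2}
We write $X\ls Y$ if $X\le CY$, where $C$ depends only on $s$, $\gamma$, and the constant $R$ in \eqref{Fbar}. For $y_0\in\R^3$, set
\[
\psi(y):=\exp\big(-(1+|y-y_0|^2)^{1/2}\big),\qquad \|a\|_\psi^2:=\intr\psi|a|^2\,dy.
\]
Then $|D\psi|\le\psi$, and $\sup_{y_0}\|a\|_\psi$ is equivalent to $\|a\|_0$. For $k\ge2$, the space $H^k_\ul$ is an algebra, is stable under composition with smooth functions, and embeds in $W^{k-2,\infty}$. We also have $\|a\|_s\ls\|a\|_0+\sum_{|\alpha|=s}\|\pa^\alpha a\|_0$.

\begin{lemma}\label{lem_calc}
Let $s\ge5$ and $|\alpha|=s$.
\begin{enumerate}
\item[(i)] For $a_1,\dots,a_m\in H^{s-1}_\ul$ and $m\le3$,
\[
\Big\|\pa^\alpha\prod_ia_i-\sum_i(\pa^\alpha a_i)\prod_{j\ne i}a_j\Big\|_0\ls\prod_i\|a_i\|_{s-1}.
\]
\item[(ii)] Let $a\in H^{s-1}_\ul$ take values in a compact set near which $\Phi$ is smooth. Then $\|\pa^\alpha\Phi(a)-\Phi'(a)\pa^\alpha a\|_0$ is bounded in terms of $\Phi$, this set, and $\|a\|_{s-1}$.
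\item[(iii)] For $\xi\in W^{3,\infty}$,
\[
\big\||D\xi|\,(|D\xi|+|D^2\xi|)\big\|_0\ls\|\xi\|_0\|\xi\|_{W^{3,\infty}}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
In (i) and (ii), the top-order terms are products of an $H^{-1}_{\rm loc}$ distribution and a Lipschitz function. By mollification we may assume that all functions are smooth. Each remaining term is a product of derivatives of order at most $s-1$, with total order $s$. All factors except possibly one have order at most $\lfloor s/2\rfloor\le s-3$. We estimate these in $L^\infty$, and the last one in $H^0_\ul$.

For (iii), apply H\"older's inequality on each unit ball, together with the Gagliardo--Nirenberg inequalities
\[
\|\xi\|_{W^{1,3}}\ls\|\xi\|_{L^2}^{2/3}\|\xi\|_{W^{3,\infty}}^{1/3},\qquad \|\xi\|_{W^{2,6}}\ls\|\xi\|_{L^2}^{1/3}\|\xi\|_{W^{3,\infty}}^{2/3}.\qedhere
\]
\end{proof}

We shall use Hadamard's theorem: a $C^1$ map of $\R^3$ whose Jacobian matrix has a uniformly bounded inverse is a diffeomorphism of $\R^3$.

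\begin{lemma}\label{lem_bur}
Assume {\rm($\mathcal A$1)}. Set $\tau:=\log(1+t)$ and
\[
\bar\zeta(\tau,y):=\frac{y+tv_0(y)}{1+t}=e^{-\tau}y+(1-e^{-\tau})v_0(y),\qquad \bar F:=D\bar\zeta.
\]
Then $\bar\zeta_{\tau\tau}+\bar\zeta_\tau=0$, $\det\bar F>0$, each $\bar\zeta(\tau,\cdot)$ is a diffeomorphism, and
\begin{equation}\label{Fbar}
R:=\|Dv_0\|_s+\sup_\tau\|\bar F(\tau)^{-1}\|_{L^\infty}<\infty.
\end{equation}
\end{lemma}
\begin{proof}
Let $d_0$ be the infimum in \eqref{spec}, and put $a=e^{-\tau}$. The eigenvalues of $\bar F$ are $a+(1-a)\nu$ with $\nu\in\operatorname{Sp}Dv_0$. They satisfy
\[
|a+(1-a)\nu|\ge\max\big\{(1-a)d_0,\ a-(1-a)\|Dv_0\|_{L^\infty}\big\},
\]
and the right-hand side has a positive minimum over $a\in[0,1]$. Since $\bar F$ is bounded, Cramer's rule gives \eqref{Fbar}. The other claims follow from $\bar F(0)=I$, Hadamard's theorem, and direct differentiation.
\end{proof}

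\section{Ideal MHD system}\label{sec3}
We write the flow as a perturbation of the Burgers flow:
\[
\eta=e^\tau\zeta,\qquad \zeta=\bar\zeta+\theta,\qquad w:=\theta_\tau,\qquad F:=D\zeta,\qquad J:=\det F.
\]
For a function $a$ of $y$, put $\nz a:=(Da)F^{-1}$. We denote the components of this operator by $\nabla_k$, so that $(\nz a)_{ik}=\nabla_ka_i$ and $\dz a=\nabla_ka_k$. Repeated indices are summed. Gradients of scalars, as well as $K_0$, $K$, and $L$ below, are treated as rows when they multiply a matrix. With $\mu:=3(\gamma-1)$, define
\begin{equation}\label{defb}
\begin{aligned}
b&:=e^{-\tau/2}J^{-1}Fb_0,& H&:=e^{-\tau/2}J^{-1}FH_0F^{-1},& M&:=\nz b+\tfrac12H,\\
c&:=e^{-\mu\tau/2}J^{-\gamma/2}c_0,\quad& K&:=e^{-\mu\tau/2}J^{-\gamma/2}K_0F^{-1},\quad& L&:=\nz c+\tfrac12K,
\end{aligned}
\end{equation}
and $\Omega:=M-M^T$. Where $\rho_0>0$, we have $H=b\otimes\nz\log\rho_0$ and $K=c\nz\log\rho_0$. Where $\rho_0=0$, we have $b=0$ and $c=0$. Hence, on all of $\R^3$,
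\begin{equation}\label{rank}
b_mH_{ik}=b_iH_{mk}.
\end{equation}

Integration along particle paths shows that the equations for $\rho$, $p$, and $B$ are equivalent to
\begin{equation}\label{cauchy}
\rho\circ\eta=e^{-3\tau}J^{-1}\rho_0,\qquad p\circ\eta=e^{-3\gamma\tau}J^{-\gamma}p_0,\qquad B\circ\eta=e^{-2\tau}J^{-1}FB_0.
\end{equation}
The constraint $\nabla\cdot B=0$ follows from $\int B\cdot\nabla\phi\,dx=\int B_0\cdot\nabla(\phi\circ\eta)\,dy=0$ for test functions $\phi$. Since $p\circ\eta=e^{-3\tau}\rho_0c^2$ and $B\circ\eta=e^{-3\tau/2}\sqrt{\rho_0}\,b$, we find on $\{\rho_0>0\}$ that
\[
(\nabla p)\circ\eta=2e^{-4\tau}\rho_0\,cL,\qquad \big((\nabla\times B)\times B\big)\circ\eta=e^{-4\tau}\rho_0\,\Omega b.
\]
Also $\pa_t\eta=\zeta+\zeta_\tau$ and $\pa_t^2\eta=e^{-\tau}(\zeta_{\tau\tau}+\zeta_\tau)$. The momentum equation, together with the convention in vacuum, therefore becomes
\begin{equation}\label{lag}
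\theta_{\tau\tau}+\theta_\tau=f:=J(\Omega b-2cL),\qquad (\theta,w)|_{\tau=0}=(0,u_0-v_0).
\end{equation}
By \eqref{defb}, the force has the form
\begin{equation}\label{split}
f=f[\zeta]=e^{-\tau}\sF_B[\zeta]+e^{-\mu\tau}\sF_p[\zeta].
\end{equation}
Here $\sF_B$ and $\sF_p$ are smooth in $F$ on $\{\det F>0\}$ and affine in $DF$. They are quadratic in $(b_0,Db_0,H_0)$ and in $(c_0,Dc_0,K_0)$, respectively.

\subsection{A priori estimates}
Set
\[
\lambda:=\tfrac12\min\{1,\mu\},\qquad \om(\tau):=e^{-\lambda\tau}.
\]
To construct solutions we use the regularized equation
\begin{equation}\label{reg}
w_\tau+w=f+\kappa\om\Delta w,\qquad \theta_\tau=w,\qquad 0\le\kappa\le1,
\end{equation}
with the data in \eqref{lag}. Here $\Delta$ is the Laplacian in $y$. When $\kappa>0$, solutions on a compact time interval are understood to satisfy
\begin{equation}\label{class}
\theta\in C(H^{s+1}_\ul),\qquad w\in L^\infty(H^s_\ul),\qquad \sup_{y_0}\int\|D^{s+1}w\|_\psi^2\,d\tau<\infty.
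\end{equation}

Fix $\e_1\in(0,1]$ such that $\|\theta\|_s\le\e_1$ implies $\|D\theta\|_{L^\infty}\le1/(2R)$. Throughout this subsection, $\e\le1$ and $\theta$ is a solution of \eqref{reg} on $[0,\tau_*]$ such that
\begin{equation}\label{boot}
\|\theta\|_s\le\e_1,\qquad \|(w,b,c)\|_s\le\om.
\end{equation}
The quantity to be estimated is
\[
Z:=\|(w,b,c)\|_s+\om\big(\|\theta\|_s+\e\big)\ls\om.
\]
Note that $Z$ controls $s$ derivatives of $b$ and $c$, but only $s-1$ derivatives of $F$ and $J$.

\subsubsection{$H^s_\ul$ bound estimates}
Let $\Gamma:=\nz\zeta_\tau=F_\tau F^{-1}$. The following identities hold for any time-dependent map $\zeta$ with $J>0$:
\begin{equation}\label{kin}
\begin{aligned}
(\pa_\tau+\tfrac12)b&=\Gamma b-(\tr\Gamma)b,&(\pa_\tau+\tfrac12)H&=\Gamma H-(\tr\Gamma)H-H\Gamma,\\
(\pa_\tau+\tfrac\mu2)c&=-\tfrac\gamma2(\tr\Gamma)c,\quad&(\pa_\tau+\tfrac\mu2)K&=-\tfrac\gamma2(\tr\Gamma)K-K\Gamma.
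\end{aligned}
\end{equation}

\begin{lemma}\label{lem_coef}
Under \eqref{boot}, we have
\begin{equation}\label{co1}
\|(F,F^{-1},J,J^{-1})\|_{s-1}\ls1,\quad \|\Gamma\|_{s-1}\ls\om,\quad \|(H,K,M,L)\|_{s-1}\ls Z,\quad \|f\|_{s-1}\ls\om Z,
\end{equation}
and, pointwise,
\begin{equation}\label{co2}
|(\pa_\tau+1)\Gamma|+|(\pa_\tau+\tfrac12)M|+|(\pa_\tau+\tfrac\mu2)L|\ls\om^2.
\end{equation}
\end{lemma}
\begin{proof}
The choice of $\e_1$ gives $|F^{-1}|\le2R$ and $J>0$. Since $F_\tau=e^{-\tau}(Dv_0-I)+Dw$, the bounds \eqref{co1} follow from \eqref{defb} and the algebra property.

Next, $\pa_\tau\nz a=\nz\pa_\tau a-(\nz a)\Gamma$ for every $a$. Together with \eqref{kin} and $\|\Gamma\|_{W^{1,\infty}}\ls\om$, this proves \eqref{co2} for $M$ and $L$. It also gives
\[
(\pa_\tau+1)\Gamma=\nz(f+\kappa\om\Delta w)-\Gamma^2.
\]
The right-hand side is bounded by $C\om^2$, because $H^s_\ul\subset W^{3,\infty}$.
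\end{proof}

One linear system governs both the top-order derivatives of a solution and the difference of two solutions. We treat these two cases together.

\medskip
\noindent$\bullet$ (Case A: derivatives) Let $\kappa>0$ and $|\alpha|=s$. Set
\[
\delta:=\pa^\alpha,\qquad \xi:=\pa^\alpha\theta,\qquad r:=0,\qquad \cN:=Z.
\]

\noindent$\bullet$ (Case B: variations) Let $\kappa=0$, and let $\xi$ be any field with $\xi,\xi_\tau\in L^\infty(H^s_\ul)$ and $\xi_{\tau\tau}\in L^\infty(H^{s-2}_\ul)$. For a quantity $a$ built from $\zeta$, set $\delta a:=\frac{d}{dh}a[\zeta+h\xi]\big|_{h=0}$. Put
\[
r:=\xi_{\tau\tau}+\xi_\tau-\delta f,\qquad \cN:=\|(\xi_\tau,\delta b,\delta c)\|_0+\om\|\xi\|_0.
\]

\noindent In both cases,
\begin{equation}\label{both}
\xi_{\tau\tau}+\xi_\tau=\delta f+\kappa\om\Delta\xi_\tau+r,\qquad \|(\xi_\tau,\delta b,\delta c)\|_0+\om\|\xi\|_0\ls\cN.
\end{equation}
We introduce the good unknowns
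\[
V:=\xi_\tau-\Gamma\xi,\qquad Q:=\delta b-M\xi,\qquad P:=\delta c-L\cdot\xi.
\]
In the next two lemmas, $\mathcal O(X)$ denotes a function whose $\|\cdot\|_0$ norm is $\ls X$.

\begin{lemma}\label{lem_sys}
In Cases A and B,
\begin{align}
(\pa_\tau+1)V&=J\big[(\nz Q-(\nz Q)^T)b-2c\nz P+(\dz\xi)\Omega b\big]+\kappa\om\Delta\xi_\tau+r+\mathcal O(\om\cN),\label{L1}\\
(\pa_\tau+\tfrac12)Q&=(\nz V)b-(\dz V)b+\mathcal O(\om\cN),\label{L2}\\
(\pa_\tau+\tfrac\mu2)P&=-\tfrac\gamma2c\dz V+\mathcal O(\om\cN),\label{L3}\\
(\dz\xi)b&=(\nz\xi)b+\mathcal O(\cN).\label{L4}
\end{align}
\end{lemma}
\begin{proof}
We give the proof in Case A. In Case B the product and chain rules are exact and $\delta$ does not act on the data. The same computation then applies, without the errors that come from Lemma \ref{lem_calc} or from derivatives of the data.

We have $\delta F=D\xi+\pa^\alpha\bar F=(\nz\xi)F+\mathcal O(1)$. By Lemma \ref{lem_calc} (ii),
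\[
\delta J=J\dz\xi+\mathcal O(1),\qquad \delta(F^{-1})=-F^{-1}\nz\xi+\mathcal O(1),
\]
and similarly for the other smooth functions of $F$ in \eqref{defb}. Since $\e\om\le Z$, Lemma \ref{lem_calc} (i) gives
\begin{align}
\delta b&=(\nz\xi)b-(\dz\xi)b+\mathcal O(\cN),\qquad \delta c=-\tfrac\gamma2c\dz\xi+\mathcal O(\cN),\label{db}\\
\delta H&=(\nz\xi)H-(\dz\xi)H-H\nz\xi+\mathcal O(\cN),\notag\\
\delta K&=-\tfrac\gamma2(\dz\xi)K-K\nz\xi+\mathcal O(\cN).\notag
\end{align}
From \eqref{db} and \eqref{both} we obtain \eqref{L4}, and also
\begin{equation}\label{cdiv}
c\dz\xi=\mathcal O(\cN).
\end{equation}

For $a\in\{b,c\}$, apply Lemma \ref{lem_calc} (i) to $(Da)F^{-1}$. Since $\|Da\|_{s-1}\ls Z$, we get
\[
\delta\nz a=\nz\delta a-(\nz a)\nz\xi+\mathcal O(\cN).
\]
The terms $(\nz M)\xi$ and $(\nz L)\xi$ are $\mathcal O(\om\|\xi\|_0)$. Therefore
\begin{align*}
\delta M&=\nz Q+\tfrac12\big[(\nz\xi)H-(\dz\xi)H\big]+\mathcal O(\cN),\\
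\delta L&=\nz P-\tfrac\gamma4(\dz\xi)K+\mathcal O(\cN).
\end{align*}
The terms containing $\nz\xi$ are not controlled by $\cN$. In the force, however, $M$ is multiplied by $b$ and $L$ is multiplied by $c$. By \eqref{rank} and \eqref{L4},
\[
b_m\big[(\nz\xi)H-(\dz\xi)H\big]_{ik}=\big[(\nz\xi)b-(\dz\xi)b\big]_iH_{mk}=\mathcal O(\om\cN).
\]
Using \eqref{cdiv} as well, we arrive at
\begin{equation}\label{dM}
b_m\,\delta M=b_m\nz Q+\mathcal O(\om\cN),\qquad c\,\delta L=c\nz P+\mathcal O(\om\cN).
\end{equation}

Lemma \ref{lem_calc} (i) and \eqref{co1} now yield
\[
\delta f=J(\dz\xi)(\Omega b-2cL)+J\big((\delta\Omega)b-2c\,\delta L\big)+J\big(\Omega\,\delta b-2L\,\delta c\big)+\mathcal O(\om\cN).
\]
The third term is $\mathcal O(\om\cN)$ by \eqref{both}, and so is $(\dz\xi)cL$ by \eqref{cdiv}. Moreover, \eqref{co2} gives
\[
(\pa_\tau+1)(\Gamma\xi)=\big((\pa_\tau+1)\Gamma\big)\xi+\Gamma\xi_\tau=\mathcal O(\om\cN).
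\]
Together with \eqref{both} and \eqref{dM}, this proves \eqref{L1}.

Finally, $\delta F_\tau=D\xi_\tau+\mathcal O(e^{-\tau})$, so that
\[
\delta\Gamma=\nz\xi_\tau-\Gamma\nz\xi+\mathcal O(\om)=\nz V+\mathcal O(\cN)+\mathcal O(\om).
\]
The error $\mathcal O(\om)$ occurs only in Case A, where $\|(b,c)\|_{L^\infty}\ls\cN$. Applying $\delta$ to the equations for $b$ and $c$ in \eqref{kin}, we obtain \eqref{L2} and \eqref{L3} with $\delta b$ and $\delta c$ on the left. By \eqref{co2}, both $(\pa_\tau+\frac12)(M\xi)$ and $(\pa_\tau+\frac\mu2)(L\cdot\xi)$ are $\mathcal O(\om\cN)$. This completes the proof.
\end{proof}

The term $(\dz\xi)\Omega b$ in \eqref{L1} is obstacle (ii). It cannot be estimated through \eqref{cdiv} without a lower bound on $|c|/|b|$. To cancel it, define
\[
A:=(\Omega n)\otimes n,\quad n:=\frac b{|b|}\quad\text{where }b\ne0,\qquad A:=0\quad\text{where }b=0.
\]
Our corrected energy is
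\[
\cE_\psi:=\intr\psi\Big(\frac{|V|^2}J+|Q+A\xi|^2+\frac4\gamma P^2+\om^2|\xi|^2+\kappa\om^2|D\xi|^2\Big)dy,\qquad \cE:=\sup_{y_0}\cE_\psi.
\]
Since $\Gamma$, $M$, $L$, and $A$ are bounded by $C\om$, we have
\begin{equation}\label{coer}
\|(\xi_\tau,\delta b,\delta c,V,Q,P)\|_0^2+\om^2\|\xi\|_0^2+\kappa\om^2\|D\xi\|_0^2\ls\cE.
\end{equation}

\begin{lemma}\label{lem_en}
In Cases A and B, for $0\le\tau\le\tau_*$,
\begin{equation}\label{en}
\frac{\cE(\tau)}{\om(\tau)^2}\le\cE(0)+C\int_0^\tau\om\Big(\frac{\cE+\cN^2}{\om^2}+\frac{\|r\|_0^2}{\om^4}\Big)d\tau'.
\end{equation}
\end{lemma}
\begin{proof}
We first record three properties of $A$. Since $\Omega$ is antisymmetric,
\begin{equation}\label{A1}
Ab=\Omega b,\qquad A^Tb=0.
\end{equation}
The set $\{b=0\}=\{b_0=0\}$ does not depend on $\tau$. Outside this set, \eqref{kin} gives $n_\tau=\Gamma n-(n\cdot\Gamma n)n$. Hence, by \eqref{co2},
\begin{equation}\label{A2}
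|(\pa_\tau+\tfrac12)A|\ls\om^2.
\end{equation}
The map $z\mapsto z\otimes z\otimes z/|z|^2$, extended by zero at the origin, is Lipschitz on $\R^3$. Since $\|(\Omega,b)\|_{W^{1,\infty}}\ls\om$, it follows that
\begin{equation}\label{A3}
\|A_{ik}b_l\|_{W^{1,\infty}}\ls\om^2,
\end{equation}
even if $b$ has zeros.

In Case A, the class \eqref{class} and Lemma \ref{lem_sys} give, in the spaces with weight $\psi$,
\[
V,\ \xi_\tau\in L^2(H^1),\qquad V_\tau\in L^2(H^{-1}),\qquad Q_\tau,\ P_\tau\in L^2(L^2).
\]
Thus $\cE_\psi$ is absolutely continuous, and the integrals below make sense as $H^1$--$H^{-1}$ pairings. Case B has more regularity.

By \eqref{A2}, $(\pa_\tau+\frac12)(A\xi)=\mathcal O(\om\cN)$. Hence $Q+A\xi$ also satisfies \eqref{L2}. We multiply \eqref{L1}, this equation, and \eqref{L3} by $\psi V/J$, $\psi(Q+A\xi)$, and $4\psi P/\gamma$, respectively. Since $|J_\tau|\ls\om$ and $\lambda\le\min\{\frac12,\frac\mu2\}$, we obtain
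\[
\frac12\frac d{d\tau}\cE_\psi+\lambda\cE_\psi\le I_1+I_2+I_3+C\om(\cE+\cN^2)+C\om^{-1}\|r\|_0^2,
\]
where
\begin{align*}
I_1&:=\intr\psi\Big[V\cdot(\nz Q-(\nz Q)^T)b+Q\cdot\big((\nz V)b-(\dz V)b\big)-2c\dz(PV)\Big]dy,\\
I_2&:=\intr\psi\Big[(\dz\xi)\,V\cdot\Omega b+A\xi\cdot\big((\nz V)b-(\dz V)b\big)\Big]dy,\\
I_3&:=\intr\psi\Big[\kappa\om J^{-1}V\cdot\Delta\xi_\tau+\kappa\om^2D\xi:D\xi_\tau+\om^2\xi\cdot\xi_\tau\Big]dy.
\end{align*}

The bracket in $I_1$ equals
\[
b_k\nabla_k(V_iQ_i)-b_k\nabla_i(V_iQ_k)-2c\nabla_i(PV_i).
\]
We integrate by parts, using $|D\psi|\le\psi$, $\|F^{-1}\|_{W^{1,\infty}}\ls1$, and $\|(b,c)\|_{W^{1,\infty}}\ls\om$. This gives $|I_1|\ls\om\cE$.

For $I_2$, the identities \eqref{A1} and \eqref{L4} show that
\[
A\xi\cdot b=0,\qquad (\dz\xi)\Omega b=A\big((\dz\xi)b\big)=A(\nz\xi)b+\mathcal O(\om\cN).
\]
The two remaining top-order terms combine into a derivative along the field:
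\[
V\cdot A(\nz\xi)b+A\xi\cdot(\nz V)b=A_{ik}b_l\nabla_l(V_i\xi_k).
\]
Integrating by parts and using \eqref{A3}, we get
\[
|I_2|\ls\om^2\|V\|_0\|\xi\|_0+\om\cN\|V\|_0\ls\om(\cE+\cN^2).
\]

In $I_3$ we integrate the first term by parts and use $DV=D\xi_\tau-\Gamma D\xi-(D\Gamma)\xi$. Young's inequality and \eqref{coer} then give
\begin{align*}
I_3&\le-\kappa\om\intr\psi J^{-1}|D\xi_\tau|^2dy+C\kappa\om\|D\xi_\tau\|_\psi\big(\|V\|_\psi+\om\|\xi\|_\psi+\om\|D\xi\|_\psi\big)+C\om\cE\\
&\le C\om\cE.
\end{align*}
To conclude, multiply the resulting inequality by $\om^{-2}=e^{2\lambda\tau}$, integrate in time, and take the supremum over $y_0$.
\end{proof}

\subsubsection{Temporal decay estimates}
\begin{proposition}\label{prop}
Let $\kappa\in(0,1]$, and let $\theta$ solve \eqref{reg} on $[0,\tau_*]$ and satisfy \eqref{boot}. Then
\begin{equation}\label{apriori}
Z\le C_0\e\om,\qquad \|\theta\|_{s+1}\le C_0\e\kappa^{-1/2}\qquad\text{on }[0,\tau_*],
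\end{equation}
where $C_0\ge2$ depends only on $s$, $\gamma$, and $R$.
\end{proposition}
\begin{proof}
Let $\cE^\alpha$ be the energy of Case A with multi-index $\alpha$, and set
\[
X:=\om^{-2}\Big(\sum_{|\alpha|=s}\cE^\alpha+\|w\|_0^2\Big)+\|\theta\|_0^2+\e^2.
\]
This function is bounded on $[0,\tau_*]$ by \eqref{class}. Since $\|(b,c)\|_0\ls\e\om$ by \eqref{defb}, the bound \eqref{coer} gives
\[
\om^{-2}Z^2+\kappa\|\theta\|_{s+1}^2\ls X.
\]
The right-hand side of \eqref{reg} satisfies $\|f+\kappa\om\Delta w\|_0\ls\om Z$. As $\lambda<1$, Duhamel's formula yields
\[
\om^{-1}\|w\|_0+\|\theta\|_0\ls\e+\int_0^\tau\om X^{1/2}\,d\tau'.
\]
At $\tau=0$ we have $\xi=0$ and $(w,b,c)=(u_0-v_0,b_0,c_0)$, so $\cE^\alpha(0)\ls\e^2$. Lemma \ref{lem_en} and the Cauchy--Schwarz inequality now imply
\[
X(\tau)\ls\e^2+\int_0^\tau\om X\,d\tau'.
\]
Since $\int_0^\infty\om\,d\tau=1/\lambda$, Gr\"onwall's lemma gives $X\ls\e^2$.
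\end{proof}

\subsection{Proof of Theorem \ref{thm1}}
We treat existence, decay, and uniqueness in turn.

\medskip
\noindent$\bullet$ (Global-in-time existence) Let $C_1\ge1$ be the constant of Lemma \ref{lem_loc}. Choose $\e_0\le1$ such that $C_0\e_0\le\e_1/2$ and $4C_1C_0\e_0\le1$.

Fix $\kappa\in(0,1]$ and $\tau^*>0$. Suppose that a solution of \eqref{reg} satisfies \eqref{apriori} on $[0,\tau_0]$ for some $\tau_0\le\tau^*$. This is true for $\tau_0=0$. Lemma \ref{lem_loc} extends the solution to $[0,\tau_0+\tau_1]$, where $\tau_1\le1$ does not depend on $\tau_0$. On the new interval $\om(\tau_0)\le2\om(\tau)$, so the bounds of that lemma imply \eqref{boot}. Proposition \ref{prop} then gives \eqref{apriori} on $[0,\tau_0+\tau_1]$. We iterate this step and then increase $\tau^*$. The result is a solution $\theta^\kappa$ on $[0,\infty)$ which satisfies \eqref{apriori}.

The functions $\theta^\kappa$ and $w^\kappa$ are bounded in $L^\infty(H^s_\ul)$, and $w^\kappa_\tau$ is bounded in $L^\infty(H^{s-2}_\ul)$, uniformly in $\kappa$. By the Arzel\`a--Ascoli theorem, $(\theta^\kappa,w^\kappa)$ converges in $C_{\rm loc}([0,\infty);H^{s-1}_{\rm loc})$ along a sequence $\kappa\to0$. Since $H^{s-1}_{\rm loc}\subset C^2$, the limit solves \eqref{lag} and is of class $C^2$ in $(\tau,y)$. By weak lower semicontinuity,
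\begin{equation}\label{final}
\|(w,b,c)\|_s+\om\|\theta\|_s\le C_0\e\om\qquad\text{for all }\tau\ge0.
\end{equation}
In particular, \eqref{boot} holds. By Hadamard's theorem, $\eta=e^\tau\zeta$ is a diffeomorphism at each time. Define $u:=\pa_t\eta\circ\eta^{-1}$, and define $(\rho,p,B)$ by \eqref{cauchy}. These functions are $C^1$ and solve \eqref{MHD}. Since $f=0$ on $\{\rho_0=0\}$ and $\pa_t\eta-v_0=\theta+w$, the solution is regular and $\|\pa_t\eta-v_0\|_s\ls\e$.

\medskip
\noindent$\bullet$ (Temporal decay) The bounds \eqref{dec1} follow from \eqref{cauchy} and \eqref{co1}. By \eqref{split}, we have $\|f\|_{s-2}\ls\e^2(e^{-\tau}+e^{-\mu\tau})$. Integrating $(e^\tau w)_\tau=e^\tau f$, we find
\[
\|w\|_{W^{1,\infty}}\ls\|w\|_{s-2}\ls\e\,d_\gamma(t).
\]
Since $(\nabla u)\circ\eta=e^{-\tau}(I+\Gamma)$ and $|\Gamma|\ls e^{-\tau}+|Dw|$, the second bound in \eqref{dec2} follows.

For the first bound, define $y'$ by $\bar\zeta(\tau,y')=\zeta(\tau,y)$. Then $|y-y'|\le R|\theta(\tau,y)|\ls\e$, and
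\[
v(t,\eta(t,y))=v_0(y')=(\bar\zeta+\bar\zeta_\tau)(\tau,y').
\]
Subtracting this from $u(t,\eta)=\zeta+\bar\zeta_\tau+w$ and using $|D\bar\zeta_\tau|\ls e^{-\tau}$, we obtain
\begin{equation}\label{uv}
\|(u-v)\circ\eta-w\|_{L^\infty}\ls\e e^{-\tau}.
\end{equation}
This completes the proof of \eqref{dec2}.

\medskip
\noindent$\bullet$ (Uniqueness) Let $\tilde\zeta$ correspond to another regular solution with the same data on a compact time interval. Put $\xi:=\tilde\zeta-\zeta$, where $\zeta$ is the solution just constructed. Both maps solve \eqref{lag}, so we are in Case B with $\cE(0)=0$ and
\[
r=f[\zeta+\xi]-f[\zeta]-\delta f.
\]
The matrices $D\zeta$ and $D\tilde\zeta$ stay in a compact subset of $\{\det F>0\}$. On such a set, the first-order Taylor remainder of a smooth function is quadratically bounded. Since $f$ is affine in $DF$, \eqref{split} gives $|r|\le C\om^2|D\xi|(|D\xi|+|D^2\xi|)$. By Lemma \ref{lem_calc} (iii),
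\begin{equation}\label{res}
\|r\|_0\le C\om^2\|\xi\|_0,
\end{equation}
where $C$ now also depends on bounds for $\|\xi\|_s$ and $\|(D\tilde\zeta)^{-1}\|_{L^\infty}$. By \eqref{coer}, both $\cN^2$ and $\om^{-2}\|r\|_0^2$ are at most $C\cE$. Lemma \ref{lem_en} and Gr\"onwall's lemma give $\cE\equiv0$, and hence $\xi\equiv0$. \qed

\section{Asymptotic behavior}\label{sec4}

\subsection{Proof of Theorem \ref{thm2}}
\mbox{}

\medskip
\noindent$\bullet$ (Asymptotic profiles) By \eqref{final}, $\theta$ converges to a limit $\theta_\infty$ with $\|\theta-\theta_\infty\|_s\ls\e\om$. Set $\zeta_\infty:=v_0+\theta_\infty$. Then
\begin{equation}\label{Fconv}
\|F-D\zeta_\infty\|_{s-1}\ls\om.
\end{equation}
In particular $|(D\zeta_\infty)^{-1}|\le2R$, so $\zeta_\infty$ is a diffeomorphism. The maps $\zeta(\tau)$ converge to $\zeta_\infty$ locally uniformly. Their inverses are uniformly Lipschitz, and therefore converge locally uniformly to $\zeta_\infty^{-1}$. Assertion (i) now follows from \eqref{cauchy}.

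\medskip
\noindent$\bullet$ (Logarithmic drift) Let $\gamma>4/3$, so that $\mu>1$ and $\om=e^{-\tau/2}$. The computation leading to \eqref{lag} shows that $\sF_B[\zeta_\infty]=\sF_\infty$. By \eqref{split} and \eqref{Fconv}, uniformly in $y$,
\[
(e^\tau w)_\tau=\sF_B[\zeta]+e^{-(\mu-1)\tau}\sF_p[\zeta]=\sF_\infty+O(e^{-\sigma\tau}).
\]
Thus there is a bounded continuous field $w_\infty$ such that
\begin{equation}\label{wexp}
e^\tau w=\tau\sF_\infty+w_\infty+O(e^{-\sigma\tau}).
\end{equation}
Integrating $w$ over $[\tau,\infty)$ gives
\[
e^\tau\theta=e^\tau\theta_\infty-(\tau+1)\sF_\infty-w_\infty+O(e^{-\sigma\tau}).
\]
Since $\eta=y+tv_0+e^\tau\theta$, this proves (ii) with $x_\infty:=y+\theta_\infty-\sF_\infty-w_\infty$.

\medskip
\noindent$\bullet$ (Sharpness) The value of the limit in (iii) follows from \eqref{uv} and \eqref{wexp}. To see that it is positive, we use the classical virial argument of \cite{CF53}. The field $B_\infty$ is $C^1$ and divergence free, it vanishes where $\rho_\infty=0$, and $\|B_\infty\|_{L^2}\simeq\|B_0\|_{L^2}$. If $\sF_\infty\equiv0$, then
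\[
\nabla\cdot\big(B_\infty\otimes B_\infty-\tfrac12|B_\infty|^2I\big)=(\nabla\times B_\infty)\times B_\infty=0\qquad\text{on }\R^3.
\]
Test this identity with $x\chi(x/\ell)$, where $\chi\in C_c^\infty$ equals one near the origin, and let $\ell\to\infty$. Dominated convergence gives $\frac12\int|B_\infty|^2dx=0$. This contradicts $B_0\not\equiv0$. \qed

\subsection{Proof of Theorem \ref{thm3}}
Replacing $p_0$ by $\beta p_0$ replaces $(c_0,K_0)$ by $\sqrt\beta\,(c_0,K_0)$. Hence Theorem \ref{thm1} and the bound \eqref{final} apply uniformly in $\beta\in[0,1]$. Write $\eta^\beta=e^\tau\zeta^\beta$.

We use Case B with the cold solution $\zeta^0$ as the reference and $\xi:=\zeta^\beta-\zeta^0$. Then $\cE(0)=0$ and
\[
r=e^{-\tau}\big(\sF_B[\zeta^0+\xi]-\sF_B[\zeta^0]-\delta\sF_B\big)+\beta e^{-\mu\tau}\sF_p[\zeta^\beta],
\]
where $\sF_p$ is formed with $(c_0,K_0)$. The argument for \eqref{res} gives $\|r\|_0\ls\om^2(\|\xi\|_0+\beta)$. The constant is now independent of time, because both solutions satisfy \eqref{final}. By Lemma \ref{lem_en} and \eqref{coer}, the function $X:=\om^{-2}\cE$ satisfies
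\[
X(\tau)\ls\int_0^\tau\om\,(X+\beta^2)\,d\tau'.
\]
Therefore $X\ls\beta^2$, and so $\|\xi\|_0+\|\xi_\tau\|_0\ls\beta$. Since $\eta^\beta-\eta^0=(1+t)\xi$ and $\pa_t(\eta^\beta-\eta^0)=\xi+\xi_\tau$, the theorem follows. \qed

\appendix
\section{Local solvability of the regularized system}\label{appA}

\begin{lemma}\label{lem_loc}
Assume $(\mathcal A)$ with $\e\le1$, and let $\kappa\in(0,1]$ and $\tau^*>0$. There is $\tau_1\in(0,1]$ with the following property. Suppose that $0\le\tau_0\le\tau^*$ and
\[
\|\theta(\tau_0)\|_s\le\e_1/2,\qquad \|\theta(\tau_0)\|_{s+1}\le\kappa^{-1/2},\qquad \|w(\tau_0)\|_s\le1.
\]
Then \eqref{reg} has a solution with these data in the class \eqref{class} on $[\tau_0,\tau_0+\tau_1]$. On this interval,
\[
\|\theta\|_s\le\e_1,\qquad \|(w,b,c)\|_s\le C_1\|(w,b,c)(\tau_0)\|_s+\tfrac14\om(\tau^*+1),
\]
where $C_1\ge1$ depends only on $s$.
\end{lemma}
\begin{proof}
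Put $\mathcal I:=[\tau_0,\tau_0+\tau_1]$ and $\nu:=\kappa\om(\tau^*+1)$, so that $\nu\le\kappa\om\le1$ on $\mathcal I$. For $h\in L^\infty(\mathcal I;H^{s-1}_\ul)$, the linear equation
\[
w_\tau+w=\kappa\om\Delta w+h
\]
is solved by the heat kernel after a change of time. Apply $\pa^\alpha$ with $|\alpha|\le s$ and multiply by $\psi\pa^\alpha w$. Integrate by parts once in the viscous term and, if $\alpha\ne0$, once in the source term. Since $|D\psi|\le\psi$, this gives
\begin{equation}\label{heat}
\sup_{\mathcal I}\|w\|_s^2+\nu\sup_{y_0}\int_{\mathcal I}\|D^{s+1}w\|_\psi^2\,d\tau\le C(s)\Big(\|w(\tau_0)\|_s^2+\frac{\tau_1}\nu\sup_{\mathcal I}\|h\|_{s-1}^2\Big).
\end{equation}

Let $\mathcal B$ be the closed ball in $C(\mathcal I;H^{s+1}_\ul)$ with center $\theta(\tau_0)$ and radius $r_0\le\e_1/2$. By \eqref{split} and the algebra property, the map $\theta\mapsto f[\bar\zeta+\theta]$ is bounded and Lipschitz from $\mathcal B$ to $C(\mathcal I;H^{s-1}_\ul)$. Its bounds depend on $\kappa$, but not on $\tau_0$, $\tau_1$, or $r_0$.

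Given $\theta\in\mathcal B$, solve the linear equation with $h=f[\bar\zeta+\theta]$, and set
\[
\mathcal T\theta(\tau):=\theta(\tau_0)+\int_{\tau_0}^\tau w\,d\tau'.
\]
By \eqref{heat} and the Cauchy--Schwarz inequality in time, $\mathcal T\theta$ is H\"older continuous with values in $H^{s+1}_\ul$. Moreover, for $\theta,\tilde\theta\in\mathcal B$,
\[
\sup_{\mathcal I}\|\mathcal T\theta-\theta(\tau_0)\|_{s+1}\le C'\tau_1^{1/2},\qquad \sup_{\mathcal I}\|\mathcal T\theta-\mathcal T\tilde\theta\|_{s+1}\le C'\tau_1\sup_{\mathcal I}\|\theta-\tilde\theta\|_{s+1},
\]
where $C'$ depends only on $\kappa$, $\tau^*$, $s$, $\gamma$, and $R$. For small $\tau_1$, the map $\mathcal T$ is thus a contraction of $\mathcal B$. Its fixed point solves \eqref{reg}, belongs to the class \eqref{class}, and satisfies $\|\theta\|_s\le\e_1$.

Finally, after enlarging $C'$, \eqref{heat} and \eqref{defb} give
\[
\|w(\tau)\|_s\le C(s)^{1/2}\|w(\tau_0)\|_s+C'\tau_1^{1/2},\qquad \|(b,c)(\tau)-(b,c)(\tau_0)\|_s\le C'(r_0+\tau_1).
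\]
We conclude by choosing first $r_0$ and then $\tau_1$ small enough.
\end{proof}

\end{document}
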